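\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\cB{{\mathcal B}}
\newcommand\cN{{\mathcal N}}
\newcommand\cE{{\mathcal E}}
\newcommand\bE{{\mathbb E}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Normal approximation for dynamical systems]{A short proof of normal approximation for dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the multivariate normal approximation theorem of Hella, Lepp\"anen and Stenlund for measure-preserving transformations. The quadratic term in Stein's decomposition is estimated one lag at a time, so that a single covariance inequality replaces the enumeration of four-point correlations. The argument needs only one of the two fourth-order hypotheses of the original theorem, and it gives a smaller constant. The univariate Wasserstein bound follows from the same estimate.
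\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a probability space $(X,\cB,\mu)$, a transformation $T:X\to X$ preserving~$\mu$, and a bounded, centered observable $f:X\to\bR^d$. Write $f^k=f\circ T^k$. When correlations decay fast enough, the normalized Birkhoff sum
\[
W=\frac1{\sqrt N}\sum_{k=0}^{N-1}f^k
\]
is approximately normal. Hella, Lepp\"anen and Stenlund \cite[Theorem~2.1]{HLS} used Stein's method to bound the error explicitly for smooth test functions. They assume decay of correlations of orders two and four, and that $f^n$ is nearly uncorrelated with certain functions of the terms more than $K$ steps away from time~$n$. The purpose of this note is to give a simpler proof of their theorem.

Multivariate rates for dynamical systems had been obtained earlier by P\`ene~\cite{Pene}, under a different decorrelation condition. The theorem of~\cite{HLS} was applied to intermittent maps in~\cite{Leppanen_2017}. Hella~\cite{Hella} extended it to non-stationary sequences and improved the constant, keeping all of the correlation bounds as hypotheses. The later works \cite{LS,Leppanen_2024,HL} reach better rates or stronger metrics, but they require other information on the dynamics, such as functional correlation bounds.

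The proof in~\cite{HLS} solves the multivariate Stein equation and expands the gradient of the solution by Taylor's formula. It then remains to compare the random matrix
\begin{equation}\label{eq:Sigmahat}
\widehat\Sigma=\frac1N\sum_{\substack{0\le n,m<N\\ |n-m|\le K}}f^n\otimes f^m
\end{equation}
with the limit covariance~$\Sigma$. This comparison is the bulk of the work \cite[Section~4.2.2]{HLS}. The variance of each entry is written as a sum over quadruples of times, and the quadruples are classified by their order, grouped by the sizes of their gaps, and counted.

We avoid the quadruple sum. The theorem allows an error of order $(K+1)/\sqrt N$, and the sum in~\eqref{eq:Sigmahat} consists of $2K+1$ diagonals $m-n=j$. It is therefore enough to control each diagonal to within $O(N^{-1/2})$, uniformly in the lag~$j$. Up to translation, two terms on the same diagonal involve the times $0,j,k,j+k$ with $j,k\ge0$. Whichever of $j$ and $k$ is larger, \emph{the middle gap of these four times is $|k-j|$}. Decorrelation across that one gap gives a bound summable in~$k$, and nothing has to be counted. In particular, the hypothesis of~\cite{HLS} on the two outer gaps is not needed. We also bypass the multivariate Stein equation by interpolating between $W$ and a normal vector. This produces exactly the functions for which decorrelation is assumed.

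The general tools are classical. The Taylor decomposition is the one used in~\cite{HLS}, and goes back to Stein~\cite{Stein} and Bolthausen~\cite{Bolthausen}. Gaussian interpolation is due to Slepian~\cite{Slepian}; see R\"ollin~\cite{Rollin} for its use in place of the Stein equation. The diagonals of $\widehat\Sigma$ are sample autocovariances, whose variances were studied by Bartlett~\cite{Bartlett}. Estimating them separately is common in time series analysis; see, e.g.,~\cite{NW}. Our contribution is the observation that this device, together with the covariance inequality~\eqref{eq:key}, gives the whole theorem of~\cite{HLS} from fewer assumptions.

\smallskip
\noindent{\bf Notations and conventions.} We follow the notation of~\cite{HLS}. Greek subscripts label coordinates, $\mu(g)=\int g\,d\mu$, and $(v\otimes w)_{\alpha\beta}=v_\alpha w_\beta$. We set $\|f\|_\infty=\max_\alpha\|f_\alpha\|_\infty$, and $\|D^kh\|_\infty$ is the largest supremum norm of a $k$th order partial derivative of~$h$. The norm of $L^2(\mu)$ is $\|\cdot\|_2$, and $|x|_1=\sum_\alpha|x_\alpha|$ for $x\in\bR^d$. Variances and covariances are taken with respect to~$\mu$. Finally, $\Phi_\Sigma(h)=\bE h(Z)$ with $Z\sim\cN(0,\Sigma)$, where $\Sigma$ may be singular.

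\smallskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:results} states the results. Section~\ref{sec:review} recalls two classical facts, with proofs. Section~\ref{sec:preliminary} contains the main estimate, from which the theorems are deduced in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:results}

\subsection{Multivariate case}
Integers $0\le K<N$ are fixed from now on. For $0\le n<N$, let
\[
W^n=\frac1{\sqrt N}\sum_{\substack{0\le k<N\\ |k-n|>K}}f^k .
\]
The observable $f$ is called a \emph{coboundary in the direction} of a unit vector $u\in\bR^d$ if $u\cdot f=\psi-\psi\circ T$ for some $\psi\in L^2(\mu)$.

\begin{thm}\label{thm:main}
Suppose that $f:X\to\bR^d$ is bounded and measurable, that $\mu(f)=0$, and that $h:\bR^d\to\bR$ has bounded derivatives of orders one, two and three. Assume the following.
\begin{itemize}
\item[\bf (A1)] For some $C_2,C_4>0$ and some summable, non-increasing $\rho:\bN_0\to[0,\infty)$ with $\rho(0)=1$, we have
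\begin{align}
|\mu(f_\alpha f_\beta^k)|&\le C_2\,\rho(k),\label{eq:two}\\
|\mu(f_\alpha f_\beta^lf_\gamma^mf_\delta^n)-\mu(f_\alpha f_\beta^l)\mu(f_\gamma^mf_\delta^n)|&\le C_4\,\rho(m-l)\label{eq:four}
\end{align}
for all $k\ge0$, all $0\le l\le m\le n<N$, and all indices $\alpha,\beta,\gamma,\delta$ taking at most two distinct values.

\smallskip
\item[\bf (A2)] For some number $\tilde\rho(K)$, we have
\[
|\mu(f^n\cdot\nabla h(v+tW^n))|\le\tilde\rho(K)
\]
for all $0\le n<N$, $t\in[0,1]$ and $v\in\bR^d$.
\end{itemize}
Then the series
\begin{equation}\label{eq:Sigma}
\Sigma=\mu(f\otimes f)+\sum_{j=1}^\infty\bigl(\mu(f\otimes f^j)+\mu(f^j\otimes f)\bigr)
\end{equation}
converges to a symmetric, positive-semidefinite matrix. With $M=\max\{C_2,\sqrt{C_4}\}$ and $R=\sum_{i\ge0}\rho(i)$, we have
\begin{equation}\label{eq:main}
|\mu(h(W))-\Phi_\Sigma(h)|\le C_0\left(\frac{K+1}{\sqrt N}+\sum_{i=K+1}^\infty\rho(i)\right)+\sqrt N\tilde\rho(K),
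\end{equation}
where
\[
C_0=MR\,\bigl(3d^2\|D^2h\|_\infty+d^3\|f\|_\infty\|D^3h\|_\infty\bigr).
\]
Moreover, $\Sigma$ is positive definite under the further assumption
\begin{itemize}
\item[\bf (A3)] $\sum_{i\ge1}i\rho(i)<\infty$, and there is no direction in which $f$ is a coboundary.
\end{itemize}
\end{thm}

This contains \cite[Theorem~2.1]{HLS}. That theorem assumes (A1)--(A3), together with
\begin{equation}\label{eq:unused}
|\mu(f_\alpha f_\beta^lf_\gamma^mf_\delta^n)|\le C_4\min\{\rho(l),\rho(n-m)\}.
\end{equation}
It concludes that $\Sigma$ is well defined, symmetric and positive definite, and that \eqref{eq:main} holds with $C_0$ replaced by
\[
C_*=12d^3M\bigl(\|D^2h\|_\infty+\|f\|_\infty\|D^3h\|_\infty\bigr)\sum_{i=0}^\infty(i+1)\rho(i).
\]
Clearly $C_0\le C_*/4$. We never use~\eqref{eq:unused}, and the first moment of $\rho$ serves only to show that $\Sigma$ is non-degenerate.

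\subsection{Univariate case}
Let $d=1$ and write $\sigma^2=\Sigma$. For $Z\sim\cN(0,\sigma^2)$, the Wasserstein distance $d_{\mathscr W}(W,Z)$ is the supremum of $|\mu(h(W))-\Phi_{\sigma^2}(h)|$ over all $1$-Lipschitz functions $h:\bR\to\bR$.

\begin{thm}\label{thm:main-1d}
Suppose that $f:X\to\bR$ is bounded and measurable, that $\mu(f)=0$, and that {\rm(A1)} and {\rm(A3)} hold. Assume also the following.
\begin{itemize}
\item[\bf (B2)] We have $|\mu(f^nA(W^n))|\le\tilde\rho(K)$ for all $0\le n<N$ and all $A\in C^1(\bR,\bR)$ such that $A'$ is absolutely continuous and $\|A\|_\infty,\|A'\|_\infty,\|A''\|_\infty\le1$.
\end{itemize}
Then $0<\sigma^2<\infty$ and
\[
d_{\mathscr W}(W,Z)\le C_1\left(\frac{K+1}{\sqrt N}+\sum_{i=K+1}^\infty\rho(i)\right)+2\max\{1,\sigma^{-2}\}\sqrt N\tilde\rho(K),
\]
where $C_1=MR\,(5\sigma^{-1}+4\sigma^{-2}\|f\|_\infty)$.
\end{thm}

This is \cite[Theorem~2.3]{HLS}, again without~\eqref{eq:unused} and with a smaller constant. The continuous-time result of~\cite{HLS} is deduced there from the discrete-time one by passing to the time-one map, and we do not revisit that step.

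\section{Review of two classical facts}\label{sec:review}

\subsection{The limit covariance}
The first fact goes back to Robinson~\cite{Robinson} and Leonov~\cite{Leonov}. The averaging argument is standard; cf.~\cite{Browder}.

\begin{lem}\label{lem:Sigma}
Under {\rm(A1)}, the series~\eqref{eq:Sigma} converges to a symmetric, positive-semidefinite matrix. If {\rm(A3)} holds too, then $\Sigma$ is positive definite.
\end{lem}

\begin{proof}
Convergence follows from~\eqref{eq:two}, and symmetry is evident. For a unit vector $u$, put $g=u\cdot f$ and $G_n=\sum_{k=0}^{n-1}g^k$. By invariance,
\[
\|G_n\|_2^2=n\mu(g\,g)+2\sum_{i=1}^{n-1}(n-i)\mu(g\,g^i)=n\,u\cdot\Sigma u-2\sum_{i=1}^\infty\min\{i,n\}\,\mu(g\,g^i).
\]
Dividing by $n$ and letting $n\to\infty$, we get $u\cdot\Sigma u\ge0$ by dominated convergence.

Suppose that $u\cdot\Sigma u=0$ and $\sum i\rho(i)<\infty$. The same identity shows that $(G_n)$ is bounded in $L^2(\mu)$. Hence a subsequence of the averages $\psi_m=m^{-1}\sum_{n=1}^mG_n$ converges weakly to some $\psi\in L^2(\mu)$. Now
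\[
\psi_m-\psi_m\circ T=g-m^{-1}G_m\circ T\longrightarrow g\quad\text{in }L^2(\mu),
\]
and composition with $T$ is weakly continuous, being a linear isometry. Thus $g=\psi-\psi\circ T$, which (A3) excludes.
\end{proof}

\subsection{Gaussian interpolation}
For $B\in C^1(\bR^d,\bR^d)$, define
\[
\cE(B)=\mu\bigl(W\cdot B(W)-\tr\Sigma\,DB(W)\bigr).
\]
The second fact expresses the error of normal approximation in terms of~$\cE$; cf.~\cite[Section~2]{Rollin}. Below, $\bE$ acts only on a vector $Z\sim\cN(0,\Sigma)$ independent of~$W$.

\begin{lem}\label{lem:interpolation}
For $h$ as in Theorem~\ref{thm:main}, let $B_{t,z}(w)=\nabla h(tw+\sqrt{1-t^2}\,z)$. Then
\[
\mu(h(W))-\Phi_\Sigma(h)=\int_0^1\bE\,\cE(B_{t,Z})\,dt .
\]
\end{lem}

\begin{proof}
With $U_t=tW+\sqrt{1-t^2}\,Z$, the chain rule gives
\begin{equation}\label{eq:path}
h(W)-h(Z)=\int_0^1\Bigl(W-\frac{t}{\sqrt{1-t^2}}\,Z\Bigr)\cdot\nabla h(U_t)\,dt .
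\end{equation}
Write $Z=\Sigma^{1/2}\xi$ with $\xi$ standard normal. Integration by parts in each coordinate of $\xi$ yields
\[
\bE[Z\cdot\nabla h(U_t)]=\sqrt{1-t^2}\;\bE[\tr\Sigma\,D^2h(U_t)] .
\]
Since $\nabla h$ is bounded, Fubini's theorem lets us apply $\mu$ and $\bE$ under the integral in~\eqref{eq:path}. The claim follows, because $\nabla h(U_t)=B_{t,Z}(W)$ and $tD^2h(U_t)=DB_{t,Z}(W)$.
\end{proof}

\section{Preliminary results}\label{sec:preliminary}

\subsection{Statements}
In this section $f$ is bounded and centered, and only (A1) is assumed. For $j\ge0$ let $\Gamma_j=\mu(f\otimes f^j)$, and for $0\le j<N$ let
\[
\widehat\Gamma_j=\frac1N\sum_{n=0}^{N-1-j}f^n\otimes f^{n+j}.
\]
Correlations of order four enter only through the next lemma, whose bound is uniform in the lag.

\begin{lem}\label{lem:lag}
For $0\le j<N$, every entry of $\widehat\Gamma_j-\Gamma_j$ has $L^2(\mu)$ norm at most $3MR/\sqrt N$.
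\end{lem}

The lemma leads to a bound on $\cE$, in which we abbreviate
\[
\ve=\frac{K+1}{\sqrt N}+\sum_{i=K+1}^\infty\rho(i).
\]

\begin{prop}\label{prop:pre}
Let $B\in C^1(\bR^d,\bR^d)$. Suppose that each $\partial_\beta B_\alpha$ is bounded in absolute value by $L_1$ and is $L_2$-Lipschitz with respect to $|\cdot|_1$. Then
\[
|\cE(B)|\le MR\,\bigl(6d^2L_1+2d^3\|f\|_\infty L_2\bigr)\,\ve+\sqrt N\max_{0\le n<N}|\mu(f^n\cdot B(W^n))| .
\]
\end{prop}

Both proofs use the following remark, which comes from expanding the square. If $I$ is a finite set of integers, $a:\bN_0\to[0,\infty)$, and $|\Cov(Y_m,Y_n)|\le a(|m-n|)$ for $m,n\in I$, then
\begin{equation}\label{eq:var}
\Var\Bigl(\sum_{n\in I}Y_n\Bigr)\le2|I|\sum_{k=0}^\infty a(k).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:lag}}
Fix $\alpha,\beta$ and put $Y_n=f_\alpha^nf_\beta^{n+j}$. We claim that
\begin{equation}\label{eq:key}
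|\Cov(Y_0,Y_k)|\le M^2\bigl(\rho(|k-j|)+2\rho(k)\bigr),\qquad 0\le k<N-j .
\end{equation}
For $k\ge j$, this follows at once from \eqref{eq:four} at the times $0\le j\le k\le j+k$. For $k<j$, write $Y_0Y_k=f_\alpha f_\alpha^kf_\beta^jf_\beta^{j+k}$ and use \eqref{eq:four} at the times $0\le k\le j\le j+k$. Together with~\eqref{eq:two}, this gives
\[
|\Cov(Y_0,Y_k)|\le|\mu(Y_0Y_k)|+\mu(Y_0)^2\le C_4\rho(j-k)+C_2^2\rho(k)^2+C_2^2\rho(j)^2 .
\]
Since $\rho(j)\le\rho(k)\le1$, the claim holds in this case too.

The sequence $(Y_n)$ is stationary, and the sum over $k\ge0$ of the right side of~\eqref{eq:key} is at most $4M^2R$. By~\eqref{eq:var}, the $(\alpha,\beta)$ entry of $\widehat\Gamma_j-\Gamma_j$ has variance at most $8M^2R/N$. Its mean is $-j\mu(Y_0)/N$, which is at most $MR/N$ in absolute value because $j\rho(j)\le R$. As $R\ge1$, its mean square is at most $9M^2R^2/N$. \qed

\subsection{Proof of Proposition~\ref{prop:pre}}
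Let $\Delta^n=W-W^n$, and define $r_n$ by
\[
f^n\cdot B(W)=f^n\cdot B(W^n)+f^n\cdot DB(W)\Delta^n+r_n .
\]
The symmetric matrix $\widehat\Sigma$ in~\eqref{eq:Sigmahat} equals $N^{-1/2}\sum_nf^n\otimes\Delta^n$. Summing over $n$, we therefore obtain
\begin{equation}\label{eq:decomposition}
\cE(B)=\frac1{\sqrt N}\sum_{n=0}^{N-1}\mu(f^n\cdot B(W^n))+\mu\bigl(\tr\,(\widehat\Sigma-\Sigma)DB(W)\bigr)+\frac1{\sqrt N}\sum_{n=0}^{N-1}\mu(r_n).
\end{equation}
The first term is bounded by $\sqrt N\max_n|\mu(f^n\cdot B(W^n))|$.

For the second term, note that
\[
\widehat\Sigma=\widehat\Gamma_0+\sum_{j=1}^K(\widehat\Gamma_j+\widehat\Gamma_j^{\mathsf T})
\qquad\text{and}\qquad
\Sigma=\Gamma_0+\sum_{j=1}^\infty(\Gamma_j+\Gamma_j^{\mathsf T}).
\]
By Lemma~\ref{lem:lag}, \eqref{eq:two} and the triangle inequality,
\[
\|(\widehat\Sigma-\Sigma)_{\alpha\beta}\|_2\le(2K+1)\frac{3MR}{\sqrt N}+2M\sum_{i=K+1}^\infty\rho(i)\le6MR\,\ve .
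\]
Hence the second term is bounded by $6d^2L_1MR\,\ve$.

For the third term, Taylor's formula and the Cauchy--Schwarz inequality give
\begin{align*}
|r_n|&=\left|\int_0^1f^n\cdot\bigl(DB(W-s\Delta^n)-DB(W)\bigr)\Delta^n\,ds\right|\\
&\le\tfrac12d\|f\|_\infty L_2|\Delta^n|_1^2\le\tfrac12d^2\|f\|_\infty L_2\sum_{\beta=1}^d(\Delta^n_\beta)^2 .
\end{align*}
Here $\sqrt N\Delta^n_\beta$ is a sum of at most $2K+1$ of the centered variables $f^k_\beta$. Thus \eqref{eq:two} and~\eqref{eq:var} yield $\|\Delta^n_\beta\|_2^2\le4(K+1)MR/N$. Hence the third term of~\eqref{eq:decomposition} is bounded by $2d^3\|f\|_\infty L_2MR\,(K+1)/\sqrt N$. Adding the three bounds proves the proposition. \qed

\medskip
The enumeration in~\cite{HLS} bounds the fluctuation of $\widehat\Sigma$ about its mean by a multiple of $\sqrt{(K+1)/N}$, which is sharper in $K$ than the estimate above. This gain does not carry over to the theorems, since the bound on the Taylor remainder is already of order $(K+1)/\sqrt N$.

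\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
The assertions about $\Sigma$ are Lemma~\ref{lem:Sigma}. By the mean value theorem, $B_{t,z}$ satisfies the hypotheses of Proposition~\ref{prop:pre} with $L_1=t\|D^2h\|_\infty$ and $L_2=t^2\|D^3h\|_\infty$. Assumption~(A2) with $v=\sqrt{1-t^2}\,z$ says that $|\mu(f^n\cdot B_{t,z}(W^n))|\le\tilde\rho(K)$. Therefore
\[
|\cE(B_{t,z})|\le MR\,\bigl(6t\,d^2\|D^2h\|_\infty+2t^2d^3\|f\|_\infty\|D^3h\|_\infty\bigr)\,\ve+\sqrt N\tilde\rho(K)
\]
for all $t\in[0,1]$ and $z\in\bR^d$. Inserting this into Lemma~\ref{lem:interpolation} and integrating over $t$ gives~\eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:main-1d}}
By Lemma~\ref{lem:Sigma}, $0<\sigma^2<\infty$. For Lipschitz test functions we use the standard bounds for the univariate Stein equation \cite[Lemma~2.4]{CGS}. They state that, if $h_1$ is $1$-Lipschitz, then
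\[
A_1'(x)-xA_1(x)=h_1(x)-\Phi_1(h_1)
\]
has a solution with $A_1'$ absolutely continuous, $\|A_1\|_\infty\le2$, $\|A_1'\|_\infty\le\sqrt{2/\pi}$ and $\|A_1''\|_\infty\le2$.

Given a $1$-Lipschitz $h$, take $h_1(x)=\sigma^{-1}h(\sigma x)$ and $A(w)=A_1(w/\sigma)$. Then $\sigma^2A'(w)-wA(w)=h(w)-\Phi_{\sigma^2}(h)$, so that
\[
|\mu(h(W))-\Phi_{\sigma^2}(h)|=|\cE(A)| .
\]
Assumption~(B2) applies to $A/(2\max\{1,\sigma^{-2}\})$, and Proposition~\ref{prop:pre} applies to $A$ with $L_1=\sqrt{2/\pi}\,\sigma^{-1}$ and $L_2=2\sigma^{-2}$. Since $6\sqrt{2/\pi}<5$, the theorem follows. \qed

\end{document}
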